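# The sharp order of the $L^p$ constant for degenerate Ornstein–Uhlenbeck operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino, Menozzi and Priola proved that the $L^p$ Hessian estimate for a hypoelliptic Ornstein–Uhlenbeck operator keeps its constant under nonnegative time-dependent second order perturbations. That constant was unspecified and depended on the dimension. We determine it up to an absolute factor. If $n$ blocks are needed in the Kalman rank condition, it is of order $n/(p-1)$ for $p\le2$ and $p\,n^{2-2/p}$ for $p\ge2$, in every dimension. This holds for all times for dilation invariant operators, and on an explicit time interval in general. We also prove the maximal regularity in the degenerate directions that these authors conjectured for general drift matrices.

## 1. Introduction and results

Let $A$ and $B$ be real $N\times N$ matrices, with $B\ne0$ symmetric and nonnegative, and put $\Sigma=B^{1/2}$. Let $S(t)$ be symmetric, nonnegative and integrable on $(0,T)$. Consider
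$$
\partial_tu_S=\operatorname{Tr}\big((B+S(t))D^2u_S\big)+\langle Az,Du_S\rangle+f,\qquad u_S(0,\cdot)=0. \tag{1.1}
$$
The source lies in the class $\mathcal D$ of real Borel functions on $[0,T]\times\mathbb R^N$ that are smooth in $z$, vanish for $z$ outside some ball, and are bounded together with each $z$-derivative. The bounded solution $u_S$ is given by the Gaussian formula (2.1).

Matrices and tensors carry the Hilbert–Schmidt norm $|\cdot|$, and $\|K\|$ is the operator norm of a matrix $K$. We write $\|\cdot\|_p$ for the norm of $L^p((0,T)\times\mathbb R^N)$. For $1<p<\infty$, let $\mathcal K_p=\mathcal K_p(A,B,T)$ be the best constant in
$$
\|\Sigma\,D^2u_S\,\Sigma\|_p\le\mathcal K_p\|f\|_p\qquad\text{for all $S$ and all } f\in\mathcal D. \tag{1.2}
$$
Let $\mathcal K_1$ be the corresponding weak type $(1,1)$ constant. If $z=(x,y)$ and $B=\operatorname{diag}(B_0,0)$ with $\nu I\le B_0\le\nu^{-1}I$, then $\nu|D_x^2u|\le|\Sigma D^2u\,\Sigma|\le\nu^{-1}|D_x^2u|$. So (1.2) is the estimate of [MMP1, Theorem 1.1].

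Put $V_i=\sum_{j\le i}\operatorname{Ran}(A^jB)$ and $V_{-1}=\{0\}$. The *index* of $(A,B)$ is the least $n\ge1$ with $V_n=V_{n-1}$. The Kalman condition says that $V_k=\mathbb R^N$ for some $k$. If $k$ is minimal, the index is $k+1$.

### Previous results

Under the Kalman condition and for $S=0$, estimate (1.2) is due to Bramanti, Cerutti and Manfredini [BCM] in the dilation invariant case. Bramanti, Cupini, Lanconelli and Priola [BCLP] proved it in general, together with a weak type estimate. Marino, Menozzi and Priola showed that the same constant works for continuous $S$ [MMP1], and later for bounded measurable $S$ [MMP2].

These constants depend in an unspecified way on $p$, $A$ and the dimensions. The mixed-norm estimates for the kinetic operator in [DY, Hi] also have dimension-dependent constants. Krylov and Priola [KP] obtained dimension-free estimates for nondegenerate heat equations.

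Maximal $L^p$ regularity in the degenerate directions was proved for dilation invariant operators in [HMP, CZ]. For general $A$, stationary $L^2$ estimates are in [AB]. The $L^p$ estimate for general $A$ is conjectured in [MMP1, §4.1] and again in [MMP2, §3].

### New results

Suppose that $n\ge1$ and $\rho\ge0$ satisfy
$$
A^n\Sigma=\sum_{j=0}^{n-1}A^j\Sigma K_j\quad\text{for some matrices $K_j$ with }\|K_j\|\le\rho^{\,n-j}. \tag{H}
$$
Every pair $(A,B)$ satisfies (H) with $n$ equal to its index and some $\rho$. If $A^nB=0$, one can take $\rho=0$. Set
$$
E=e^{T\max(-\operatorname{Tr}A,\,0)},\qquad
\Phi_p(\Lambda)=\begin{cases}\Lambda^{1/2}/(p-1),&1<p<2,\\ p\,\Lambda^{1-1/p},&2\le p<\infty.\end{cases}
$$

**Theorem 1.** There are absolute constants $c,C>0$ with the following properties.

(a) Under (H),
$$
\mathcal K_p\le C\,E^{1/p}\,\Phi_p(n^2+n\rho T),\qquad \mathcal K_1\le C\,E\,(n^2+n\rho T)^{1/2}.
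$$
If $\rho=0$ and $E=1$, then $\mathcal K_2\le n$ and $\mathcal K_1\le2n$.

(b) If $n$ is the index of $(A,B)$, then for every $T>0$,
$$
\mathcal K_p\ge c\,\Phi_p(n^2),\qquad\mathcal K_1\ge c\,n.
$$
These lower bounds hold even if only $S=0$ is allowed.

In particular, let $n$ be the index, $\rho T\le n$ and $T\operatorname{Tr}A\ge-1$. Then, with absolute implied constants,
$$
\boxed{\ \mathcal K_1\asymp n,\qquad \mathcal K_p\asymp\frac n{p-1}\ \ (1<p\le2),\qquad\mathcal K_p\asymp p\,n^{2-2/p}\ \ (p\ge2).\ }
$$
For dilation invariant operators $\rho=0$ and $\operatorname{Tr}A=0$, so this holds for all $T$. The factor $E$ is a Jacobian, and disappears if one uses the measure $e^{t\operatorname{Tr}A}dt\,dz$.

Here are two consequences.

* For the Kolmogorov operator $\Delta_x+x\cdot\nabla_y$ on $\mathbb R^{2d}$, and for all $d$, $T$ and $S$,
$$\|D_x^2u_S\|_p\le C\max(p,p')\,\|f\|_p,\qquad p'=p/(p-1).$$
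The weak type constant is at most $4$.
* Let $m$ be the degree of the minimal polynomial of $A$, and $r(A)$ its spectral radius. Since $\binom mj\le m^{m-j}$, condition (H) holds for *every* $B$ with $n=m$ and $\rho=m\,r(A)$. The resulting bound is independent of $B$. For constant $S$, it therefore also controls $(B+S)^{1/2}D^2u_S(B+S)^{1/2}$.

For a subspace $U$, let $|D_U|^\gamma$ be the Fourier multiplier $|\operatorname{pr}_U\xi|^\gamma$.

**Theorem 2.** Assume the Kalman condition, with $A$ otherwise arbitrary. Let $1<p<\infty$, $i\ge1$, and let $U\subset V_i$ be a subspace. Then
$$
\big\||D_U|^{2/(2i+1)}u_S\big\|_p\le C(A,B,T,p,i,U)\,\|f\|_p\qquad(f\in\mathcal D),
$$
with a constant independent of $S$.

Taking for $U$ the space of the $i$-th degenerate block $y_i$ proves the conjecture of [MMP1, §4.1].

We do not determine the absolute constants in Theorem 1, and we do not claim that (a) is sharp for large $T$ when $\rho>0$ or $\operatorname{Tr}A<0$. The constant in Theorem 2 may depend on the dimension.

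### Methods

For $p<2$ we adapt the obstacle method that Ouyang, Spector and Stockdale [OSS] used for Riesz transforms. That method does not reach $p>2$. Indeed, for Riesz transforms on stratified groups, uniform bounds hold for $p\le2$ and fail for $p>2$ [MWZ].

Our main step is a dimension-free oscillation estimate (Lemma 6). We combine it with a filtration that alternately bisects time and runs the diffusion. Dimension-dependent BMO estimates for Kolmogorov operators appear in [CZ], and martingale methods for semigroup BMO spaces appear in [JM].

In Sections 2–5, $c$ and $C$ denote absolute constants.

## 2. Reductions

### 2.1. Removing the drift

Let $P[\Gamma]$ denote convolution with the centred Gaussian measure of covariance $\Gamma\ge0$. Put
$$
\sigma(t)=\sqrt2\,e^{-tA}\Sigma,\qquad\Gamma(t,s)=\int_t^s\sigma\sigma^*\,dr,\qquad\Gamma_S(t,s)=2\int_t^se^{-rA}S(T-r)e^{-rA^*}dr.
$$
Define $v(t,e^{-tA}z)=u_S(T-t,z)$ and $\tilde f(t,e^{-tA}z)=f(T-t,z)$. Then (1.1) becomes a backward equation without drift. Its solution is $v=G_S\tilde f$, where
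$$
G_Sf(t)=\int_t^TP[\Gamma(t,s)+\Gamma_S(t,s)]f(s)\,ds. \tag{2.1}
$$
Write
$$
\nabla_t=\sigma(t)^*D,\qquad \mathcal T_Sf(t)=\nabla_t^2G_Sf(t)=\sigma(t)^*D^2G_Sf(t)\,\sigma(t),\qquad\mathcal T=\mathcal T_0.
$$
Then $2\Sigma D^2u_S(T-t,z)\Sigma=\mathcal T_S\tilde f(t,e^{-tA}z)$. In the new variables, Lebesgue measure acquires the weight $\omega(t)=e^{t\operatorname{Tr}A}$.

It suffices to prove unweighted upper bounds for $\mathcal T_S$. If $\operatorname{Tr}A<0$, inserting the weight costs $E^{1/p}$. If $\operatorname{Tr}A\ge0$, it costs nothing. Indeed, $\mathcal T_Sf(t)$ depends only on $f(s)$ for $s\ge t$, so an unweighted strong or weak bound also holds with each weight $1_{[a,T]}$. A nondecreasing $\omega$ is a positive superposition of these weights.

### 2.2. The structural inequality

Let $\ell_i(r)=\sqrt{2i+1}\sum_j(-1)^j\binom ij\binom{i+j}jr^j$ be the orthonormal Legendre polynomials on $[0,1]$. On this interval,
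$$|\ell_i|\le\ell_i(0)=\sqrt{2i+1},\qquad |\ell_i'|\le i(i+1)\sqrt{2i+1}.$$
The coefficients of $\ell_i$ are bounded by $8^i\sqrt{2i+1}$. By Cauchy–Schwarz, a vector-valued polynomial $\pi=\sum_{j<m}c_jr^j$ therefore satisfies
$$
\sup_{[0,1]}|\pi|\le m\|\pi\|_{L^2(0,1)},\qquad\sup_{[0,1]}|\pi'|\le m^3\|\pi\|_{L^2(0,1)},\qquad|c_j|\le16^m\|\pi\|_{L^2(0,1)}. \tag{2.2}
$$

**Lemma 3.** Under (H), there is $1\le\Lambda\le Cn(n+\rho T)$ such that, whenever $t\in[r,s]\subset[0,T]$ and $r<s$,
$$
\sigma(t)\sigma(t)^*\le\frac\Lambda{s-r}\,\Gamma(r,s),\qquad\sigma'(t)\sigma'(t)^*\le\Big(\frac\Lambda{s-r}\Big)^3\Gamma(r,s). \tag{2.3}
$$
If $\rho=0$, one can take $\Lambda=n^2$.

*Proof.* Fix $\xi$ and let $\phi(t)=\sigma(t)^*\xi$. If $\rho=0$, then $\phi$ is a polynomial of degree less than $n$, and (2.2) gives the claim.

In general, $[r,s]$ contains an interval with endpoint $t$ and length
$$h=\frac{(s-r)\,n}{2(n+\rho T)}.$$
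Note that $\rho h\le n/2$. Parametrize this interval by setting $\psi(x)=\phi(t\pm hx)$ for $0\le x\le1$. Multiplying (H) on the left by $A^i$ gives
$$
|\psi^{(i+n)}(0)|\le\sum_{j<n}(n/2)^{n-j}|\psi^{(i+j)}(0)|\qquad(i\ge0).
$$
Let $M=\max_{j<n}n^{-j}|\psi^{(j)}(0)|$. By induction, $|\psi^{(i)}(0)|\le Mn^i$ for all $i$.

Let $\pi$ be the Taylor polynomial of $\psi$ at $0$ of degree less than $m=200n$. Since $j!\le n^j$ for $j<n$, (2.2) gives $M\le16^m\|\pi\|_{L^2}$. Hence, on $[0,1]$,
$$
|\psi-\pi|\le M\sum_{i\ge m}\frac{n^i}{i!}\le2\Big(\frac{16e}{200}\Big)^m\|\pi\|_{L^2}\le\frac12\|\pi\|_{L^2}.
$$
So $\|\pi\|_{L^2}\le2\|\psi\|_{L^2}$, and (2.2) yields
$$
|\phi(t)|^2\le\frac{4m^2}h\int_r^s|\phi|^2,\qquad|\phi'(t)|^2\le\frac{4m^6}{h^3}\int_r^s|\phi|^2.
$$
Take $\Lambda=4m^2(s-r)/h$. ∎

From now on, the upper bounds use only (2.3).

### 2.3. Removing the perturbation

Conjugation by time-dependent translations is the idea behind [P, KP, MMP1]. The following version needs only finite-dimensional integrals. It gives an analytic proof of the $L^p$ stability theorem, as asked for in [MMP1].

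**Lemma 4.** Let $m(t,\xi)$ be a continuous, polynomially bounded, scalar or matrix symbol. If $\|m(t,D)G_0f\|_p\le K\|f\|_p$ on $\mathcal D$, then $\|m(t,D)G_Sf\|_p\le K\|f\|_p$ on $\mathcal D$.

*Proof.* Take a partition $0=t_0<\dots<t_J=T$, and let $[t]$ be the largest node not exceeding $t$. For $y=(y_1,\dots,y_J)\in(\mathbb R^N)^J$, put
$$\tau_yf(t,z)=f\Big(t,z+\sum_{0<t_j\le t}y_j\Big).$$
This is an $L^p$ isometry that preserves $\mathcal D$ and commutes with $m(t,D)$. So the estimate holds for
$$
\tau_{-y}G_0\tau_yf(t,z)=\int_t^TP[\Gamma(t,s)]f(s)\Big(z+\sum_{t<t_j\le s}y_j\Big)\,ds.
$$
Integrate each $y_j$ against the Gaussian measure of covariance $\Gamma_S(t_{j-1},t_j)$. By Minkowski's inequality, the estimate holds for
$$\int_t^TP\big[\Gamma(t,s)+\Gamma_S([t],[s])\big]f(s)\,ds.$$
Let the mesh tend to zero. By Fourier inversion and dominated convergence, $m(t,D)$ applied to this function converges pointwise to $m(t,D)G_Sf$. Fatou's lemma concludes the proof. ∎

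## 3. The upper bound for $p\le2$

**Proposition 5.** For bounded, compactly supported real $f$ and $\alpha>0$,
$$
\|\mathcal T_Sf\|_2\le2\sqrt\Lambda\,\|f\|_2,\qquad\alpha\,\big|\{|\mathcal T_Sf|>\alpha\}\big|\le4\sqrt\Lambda\,\|f\|_1.
$$

*Proof.* **The $L^2$ bound.** Fix $\xi$ and let $q(t)=|\sigma(t)^*\xi|^2$. Taking the Fourier transform in $z$,
$$
|\widehat{\mathcal T_Sf}(t,\xi)|\le\int_t^Tk(t,s)|\hat f(s,\xi)|\,ds,\qquad k(t,s)=q(t)e^{-\frac12\int_t^sq}.
$$
Direct integration gives $\int_0^sk(t,s)\,dt\le2$. By (2.3), $\int_t^sq\ge(s-t)q(t)/\Lambda$, so $\int_t^Tk(t,s)\,ds\le2\Lambda$. Schur's test and Plancherel's theorem give the bound. It holds for all $f\in L^2$, with derivatives taken in the sense of distributions.

**An obstacle decomposition.** Let $f\ge0$ and $\lambda>0$. We construct $g$ such that
$$
0\le g\le\lambda,\qquad\|g\|_1\le\|f\|_1,\qquad w:=G_S(f-g)\ge0,\qquad g=\lambda\ \text{ a.e. on }\{w>0\}. \tag{3.1}
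$$
Let $\beta_\varepsilon(x)=\min(x_+/\varepsilon,\lambda)$. The Volterra equation $w_\varepsilon=G_S(f-\beta_\varepsilon(w_\varepsilon))$ has a Lipschitz nonlinearity, hence a unique solution in $C([0,T];L^1\cap L^2)$.

Let $G^\kappa$ be the operator (2.1) with the extra factor $e^{-\kappa(s-t)}$ in the integral. The identity $G_S=G^\kappa+\kappa G^\kappa G_S$ gives
$$
w_\varepsilon=G^\kappa\big(f+\kappa w_\varepsilon-\beta_\varepsilon(w_\varepsilon)\big).
$$
For $\kappa\ge1/\varepsilon$, the function $\kappa x-\beta_\varepsilon(x)$ is nondecreasing and vanishes at $0$. Picard iteration from $0$ therefore shows that $w_\varepsilon\ge0$. Comparing the iterations for two values of $\varepsilon$, with a common $\kappa$, shows that $w_\varepsilon$ decreases to some $w\ge0$ as $\varepsilon\downarrow0$.

Put $g_\varepsilon=\beta_\varepsilon(w_\varepsilon)\in[0,\lambda]$. Since $P[\Gamma]$ preserves integrals,
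$$0\le\int w_\varepsilon(0,z)\,dz=\|f\|_1-\|g_\varepsilon\|_1.$$
So a subsequence of $g_\varepsilon$ converges weakly in $L^2$ to some $g$, and the first three properties in (3.1) follow. On $\{w>0\}$ we have $g_\varepsilon\ge\beta_\varepsilon(w)\to\lambda$, which gives the fourth. In particular, $|\{w>0\}|\le\|f\|_1/\lambda$.

For a.e. $t$, both $w(t)$ and $\nabla_t^2w(t)$ are in $L^2$. By Plancherel's theorem, so is $\nabla_tw(t)$. A weak directional derivative that lies in $L^2$ vanishes a.e. on the zero set of the function, as one sees by restricting to lines. Applying this twice gives
$$\mathcal T_S(f-g)=\nabla_t^2w=0\quad\text{a.e. on }\{w=0\}.$$

**The weak type bound.** Apply this construction to $f_+$ and $f_-$ and subtract. We obtain $g$ with $\|g\|_2^2\le\lambda\|f\|_1$, such that $\mathcal T_Sf=\mathcal T_Sg$ outside a set of measure at most $\|f\|_1/\lambda$. Hence
$$
|\{|\mathcal T_Sf|>\alpha\}|\le\Big(\frac1\lambda+\frac{4\Lambda\lambda}{\alpha^2}\Big)\|f\|_1.
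$$
Choose $\lambda=\alpha/(2\sqrt\Lambda)$. ∎

Marcinkiewicz interpolation gives $\|\mathcal T_S\|_{p\to p}\le C\sqrt\Lambda/(p-1)$ for $1<p\le3/2$, and the Riesz–Thorin theorem covers $3/2<p<2$. With §2.1 and Lemma 3, this proves Theorem 1(a) for $p\le2$, including the bounds $\mathcal K_2\le n$ and $\mathcal K_1\le2n$.

## 4. The upper bound for $p>2$

By Lemma 4 we may take $S=0$. Write
$$P_{t,s}=P[\Gamma(t,s)],\qquad Q_{t,s}=P[\tfrac12\Gamma(t,s)],\qquad\text{so that } P_{t,s}=Q_{t,s}^2.$$

### 4.1. Three Gaussian facts

Let $\phi$ be a smooth tensor-valued function, bounded together with each derivative.

First, if $R_iR_i^*\le a_i\Gamma$ for $i=1,\dots,m$, then pointwise
$$
\big|(R_1^*D)\otimes\dots\otimes(R_m^*D)\,P[\Gamma]\phi\big|^2\le m!\,a_1\cdots a_m\,P[\Gamma]|\phi|^2. \tag{4.1}
$$
For $R_i=\Gamma^{1/2}$ and $a_i=1$, this is Bessel's inequality for the Hermite coefficients of degree $m$ of $y\mapsto\phi(z+\Gamma^{1/2}y)$. In general, $R_i=\Gamma^{1/2}J_i$ with $\|J_i\|^2\le a_i$, and (4.1) follows.

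Second, differentiating $P_{a,r}|P_{r,t}\phi|^2$ in $r$ gives the variance identity
$$
P_{a,t}|\phi|^2=|P_{a,t}\phi|^2+\int_a^tP_{a,r}|\nabla_rP_{r,t}\phi|^2\,dr. \tag{4.2}
$$

Third, the $r$-derivative of $P_{a,r}Q_{r,s}|Q_{r,s}\phi|^2$ is $\frac12P_{a,r}Q_{r,s}|\nabla_rQ_{r,s}\phi|^2$. Therefore
$$
\int_a^sP_{a,r}Q_{r,s}|\nabla_rQ_{r,s}\phi|^2\,dr\le2\sup|\phi|^2. \tag{4.3}
$$

### 4.2. The oscillation estimate

For $I=[a,a+h]\subset[0,T]$ and $z\in\mathbb R^N$, define the seminorm
$$
\|F\|_{I,z}^2=\frac1h\int_I\big(P_{a,t}|F(t)|^2\big)(z)\,dt.
$$

**Lemma 6.** For $f\in\mathcal D$ and all $I$ and $z$, there is a constant matrix $c_{I,z}$ such that
$$\|\mathcal Tf-c_{I,z}\|_{I,z}\le31\,\Lambda\,\|f\|_\infty.$$
For $I=[0,T]$ one can take $c_{I,z}=0$.

*Proof.* Assume $|f|\le1$. Put
$$
\Psi_s(t)=\nabla_t^2P_{t,s}f(s),\qquad e_s(r)=P_{a,r}Q_{r,s}|\nabla_rQ_{r,s}f(s)|^2(z).
$$
Then $\mathcal Tf(t)=\int_t^T\Psi_s(t)\,ds$, and $\int_a^se_s(r)\,dr\le2$ by (4.3). We split the $s$-integral according to the size of $L=s-a$. All ranges are intersected with $\{s\le T\}$.

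**Near range: $L\le2h$.** Let $b=\min(a+2h,T)$ and $F_1(t)=\int_t^b\Psi_s(t)\,ds$. We apply (4.2) to $F_1(t)$ and integrate over $t\in[a,b]$.

For the mean, (2.3) and (4.1) give
$$
|P_{a,t}F_1(t)|\le\int_t^b|\nabla_t^2P_{a,s}f(s)|\,ds\le\sqrt2\,\Lambda\log\frac{b-a}{t-a}.
$$
The square of the right side has integral $4\Lambda^2(b-a)$.

For the variance, let $a<r<t$. Since $\int_t^b(s-r)^{-3/2}ds\le2(t-r)^{-1/2}$, Cauchy–Schwarz gives
$$
|\nabla_rP_{r,t}F_1(t)|^2\le\frac2{(t-r)^{1/2}}\int_t^b(s-r)^{3/2}|\nabla_t^2\nabla_rP_{r,s}f(s)|^2\,ds.
$$
Write $\nabla_t^2\nabla_rP_{r,s}=(\nabla_t^2Q_{r,s})(\nabla_rQ_{r,s})$, and apply (2.3) and (4.1) to the first factor. This gives
$$
P_{a,r}|\nabla_t^2\nabla_rP_{r,s}f(s)|^2(z)\le\frac{8\Lambda^2}{(s-r)^2}\,e_s(r).
$$
The integrated variance is therefore at most
$$
16\Lambda^2\iiint_{a<r<t<s<b}\frac{e_s(r)\,dt\,dr\,ds}{(t-r)^{1/2}(s-r)^{1/2}}
=32\Lambda^2\iint_{a<r<s<b}e_s(r)\,dr\,ds\le64\Lambda^2(b-a).
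$$
Since $b-a\le2h$, we obtain $\|F_1\|_{I,z}\le\sqrt{136}\,\Lambda\le12\Lambda$. When $I=[0,T]$, this is the only range.

**Middle range: $2h<L\le2\Lambda h$.** For $t\in I$ we have $s-t\ge L/2$. Write $\Psi_s(t)=(\nabla_tQ_{t,s})(\nabla_tQ_{t,s})f(s)$. By (2.3) and (4.1),
$$P_{a,t}|\Psi_s(t)|^2(z)\le\frac{4\Lambda}L\,e_s(t).$$
Hence $\|\Psi_s\|_{I,z}^2\le8\Lambda/(hL)$. By Minkowski's inequality, this range contributes at most
$$
\int_0^{2\Lambda h}\Big(\frac{8\Lambda}{hL}\Big)^{1/2}dL=8\Lambda.
$$

**Far range: $L>2\Lambda h$.** Put $c_s=\nabla_a^2P_{a,s}f(s)(z)$. For $t\in I$, (4.2) gives
$$
P_{a,t}|\Psi_s(t)-c_s|^2(z)=\big|(\nabla_t^2-\nabla_a^2)P_{a,s}f(s)(z)\big|^2+\int_a^tP_{a,r}|\nabla_r\nabla_t^2P_{r,s}f(s)|^2(z)\,dr.
$$
By (4.1) and both inequalities in (2.3),
$$
\Big|\frac d{dt}\nabla_t^2P_{a,s}f(s)\Big|\le2\sqrt2\,\Big(\frac\Lambda L\Big)^2,\qquad|\nabla_r\nabla_t^2P_{r,s}f(s)|^2\le6\Big(\frac{2\Lambda}L\Big)^3.
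$$
Therefore
$$\|\Psi_s-c_s\|_{I,z}^2\le\frac{8h^2\Lambda^4}{L^4}+\frac{48h\Lambda^3}{L^3}\le\frac{52h\Lambda^3}{L^3}.$$
Let $c_{I,z}$ be the integral of $c_s$ over this range. After subtracting it, the range contributes at most
$$
\int_{2\Lambda h}^\infty\Big(\frac{52h\Lambda^3}{L^3}\Big)^{1/2}dL=2\sqrt{26}\,\Lambda\le11\Lambda.
$$
The three contributions add up to at most $31\Lambda$. ∎

### 4.3. A space-time martingale

Fix $z$. Let $W$ be a Brownian motion in $\mathbb R^N$ and put $X_t=z+\int_0^t\sigma\,dW$. Let $\theta$ be uniform on $[0,T)$ and independent of $W$. Let $I_k=[a_k,b_k)$ be the dyadic subinterval of $[0,T)$ of length $2^{-k}T$ that contains $\theta$, and put $a_{-1}=0$. For $\tau\in[k,k+1)$, $k\ge0$, set
$$
\alpha_\tau=a_{k-1}+(\tau-k)(a_k-a_{k-1}).
$$
Let $\mathcal F_\tau$ be generated by $I_k$ and the path of $X$ up to time $\alpha_\tau$. This is a filtration. At each integer time it reveals one binary digit of $\theta/T$, and it then runs $X$ up to the left endpoint of the new interval.

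For $f\in\mathcal D$, the function $F=\mathcal Tf$ is bounded, continuous and in every $L^p$. Let $Y=F(\theta,X_\theta)$. For $\tau\in[k,k+1)$, the Markov property gives
$$
M_\tau:=\mathbb E[Y\mid\mathcal F_\tau]=\frac1{|I_k|}\int_{I_k}P_{\alpha_\tau,t}F(t)(X_{\alpha_\tau})\,dt. \tag{4.4}
$$
This martingale is right-continuous with left limits, jumps only at integers, and converges to $Y$. Put $M_{0-}=0$ and $M^*=\sup_\tau|M_\tau|$.

**Lemma 7.** Let $\beta=31\Lambda\|f\|_\infty$. For every stopping time $\varsigma$ and every $\eta>0$,
$$
\mathbb P\Big(\varsigma<\infty,\ \sup_{\tau\ge\varsigma}|M_\tau-M_{\varsigma-}|>\eta\Big)\le\frac{3\beta}\eta\,\mathbb P(\varsigma<\infty).
$$

*Proof.* Let $\tau\in[k,k+1)$. The interval $I_k$ fills at least half of $[\alpha_\tau,b_k]$. Apply Lemma 6 to the latter interval at the point $X_{\alpha_\tau}$. Since the mean is the best constant approximation in $L^2$,
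$$
\mathbb E[|Y|^2\mid\mathcal F_\tau]-|M_\tau|^2\le2\beta^2.
$$
For the right-continuous versions given by (4.4) and its analogue for $|F|^2$, this holds for all $\tau$ simultaneously. By optional stopping it holds at $\varsigma$.

At an integer $k\ge1$, $M_{k-}$ and $M_k$ are the averages of $t\mapsto P_{a_{k-1},t}F(t)(X_{a_{k-1}})$ over $I_{k-1}$ and over its half $I_k$, respectively. Lemma 6 on $I_{k-1}$ and Jensen's inequality give $|M_k-M_{k-}|^2\le2\beta^2$. The last assertion of Lemma 6 gives $|M_0|\le\beta$.

It follows that $\mathbb E[|Y-M_{\varsigma-}|\mid\mathcal F_\varsigma]\le2\sqrt2\,\beta\le3\beta$ on $\{\varsigma<\infty\}$. Now apply Doob's weak maximal inequality to the martingale $(M_{\varsigma+\tau}-M_{\varsigma-})1_{\{\varsigma<\infty\}}$, $\tau\ge0$. ∎

### 4.4. End of the proof of Theorem 1(a)

We use a good-$\lambda$ argument in the style of Burkholder and Gundy. Integrate over the starting point, using the measure $\mu=T\,dz\otimes\mathbb P$. By translation invariance, $\|Y\|_{L^q(\mu)}=\|\mathcal Tf\|_q$ for all $q<\infty$. By Doob's inequality, $M^*\in L^p(\mu)$.

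Let $p\ge3$, $\delta=(2400\,p\Lambda)^{-1}$ and $\lambda>0$. Choose a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Split
$$
f_1=f\,\chi\big(f/(\delta\lambda)\big),\qquad f_2=f-f_1.
$$
Both functions are in $\mathcal D$, with $|f_1|\le2\delta\lambda$ and $|f_2|\le|f|1_{\{|f|>\delta\lambda\}}$. Let $M^{(1)}$ and $M^{(2)}$ be the associated martingales.

Let $\varsigma=\inf\{\tau:|M_\tau|\ge\lambda\}$, so that $|M_{\varsigma-}|\le\lambda$. If $M^*>(1+1/p)\lambda$, then $\varsigma<\infty$ and
$$
\sup_{\tau\ge\varsigma}|M^{(1)}_\tau-M^{(1)}_{\varsigma-}|>\frac\lambda{2p}\qquad\text{or}\qquad(M^{(2)})^*>\frac\lambda{4p}.
$$
By Lemma 7, the first alternative has measure at most
$$372\,p\Lambda\delta\,\mu(\varsigma<\infty)\le\tfrac16\,\mu(M^*\ge\lambda).$$
For the second, use Doob's weak $L^2$ inequality and Proposition 5. Together these give
$$
\mu\big(M^*>(1+\tfrac1p)\lambda\big)\le\frac16\,\mu(M^*\ge\lambda)+\frac{64p^2\Lambda}{\lambda^2}\iint_{|f|>\delta\lambda}f^2.
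$$
Multiply by $p\lambda^{p-1}$ and integrate in $\lambda$. Since $(1+1/p)^{-p}>1/3$,
$$
\frac16\,\|M^*\|_{L^p(\mu)}^p\le64p^2\Lambda\,\frac p{p-2}\,(2400\,p\Lambda)^{p-2}\|f\|_p^p.
$$
As $|Y|\le M^*$, we conclude that
$$
\|\mathcal Tf\|_p\le2400\,p\,\Lambda^{1-1/p}\|f\|_p\qquad(p\ge3).
$$
For $2<p<3$, Riesz–Thorin interpolation with Proposition 5 gives the bound $C\Lambda^{1-1/p}$. With §2.1 and Lemmas 3 and 4, this proves Theorem 1(a). ∎

## 5. The lower bounds

Let $n$ be the index of $(A,B)$, and let $S=0$.

**Step 1: every polynomial of degree less than $n$ appears at small times.** Choose a nonzero $\eta\in V_{n-1}$ orthogonal to $V_{n-2}$. Then $\sigma(t)^*\eta$ vanishes at $t=0$ to order exactly $n-1$. Its $j$-th derivative is $\sigma(t)^*(-A^*)^j\eta$. So there are a unit vector $\vartheta$ and vectors $\eta_0,\dots,\eta_{n-1}$ with
$$\sigma(t)^*\eta_i=t^i\vartheta+O(t^{i+1}).$$
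Given a real polynomial $\pi=\sum_{i<n}c_ir^i$, put $\xi=\sum_ic_ih^{-i-1/2}\eta_i$. Then
$$
\sqrt h\,\sigma(hr)^*\xi\longrightarrow\pi(r)\,\vartheta\quad\text{uniformly on $[0,1]$ as }h\downarrow0. \tag{5.1}
$$

Let $\mathcal R$ be the scalar operator $f\mapsto\langle(\mathcal Tf)\vartheta,\vartheta\rangle$, restricted to times in $(0,h)$, with time rescaled to $(0,1)$. For small $h$, its norm on complex $L^p$ is at most $8\mathcal K_p$. Here a factor $2$ each accounts for the normalization of $\sigma$, the weight $\omega$, and complexification.

On functions $a(s)e^{i\xi\cdot z}$, the operator $\mathcal R$ acts in time with the kernel $-k_\xi(t,s)1_{t<s}$, where
$$
k_\xi(t,s)=h\langle\sigma(ht)^*\xi,\vartheta\rangle^2\exp\Big(-\frac h2\int_t^s|\sigma(hr)^*\xi|^2dr\Big).
$$
The adjoint $\mathcal R^*$ acts with the transposed kernel.

Let $\pi_0=n^{-1}\sum_{i<n}\ell_i(0)\ell_i$. It has $L^2(0,1)$ norm $1$, and $\pi_0(0)=n$. By (2.2), $\pi_0\ge n/2$ on $[0,1/(2n^2)]$. For $[a,b]\subset[0,1]$, apply (5.1) to $(b-a)^{-1/2}\pi_0\big(\frac{r-a}{b-a}\big)$, and call the resulting frequency $\xi[a,b]$. Since $4\sqrt e<7$, for small $h$ we have
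$$
k_{\xi[a,b]}(t,s)\ge\frac{n^2}{7(b-a)}\qquad\text{if }\ a\le t\le a+\frac{b-a}{2n^2},\quad t<s\le b. \tag{5.2}
$$
Only finitely many intervals are used below. We fix $h$ small enough for all of them.

**Step 2: trigonometric test functions.** Let $\mathcal M$ denote the mean value in $z$ of an almost periodic function. As in de Leeuw's transference theorem, an $L^q$ bound for $\mathcal R$ or $\mathcal R^*$ implies the same bound for finite sums $f=\sum_ja_j(t)e^{i\xi_j\cdot z}$ with bounded $a_j$, in the norm $(\int_0^1\mathcal M|f|^q\,dt)^{1/q}$.

To see this, take a nonzero $\chi\in C_0^\infty$ and put $\chi_\varepsilon(z)=\chi(\varepsilon z)$. The Leibniz rule and the bound $\|\chi_\varepsilon(\cdot+y)-\chi_\varepsilon\|_{L^q}\le|y|\,\|D\chi_\varepsilon\|_{L^q}$ give
$$\|\mathcal R(\chi_\varepsilon f)-\chi_\varepsilon\mathcal Rf\|_q=O(\varepsilon^{1-N/q}),$$
and likewise for $\mathcal R^*$. Apply the $L^q$ bound to $\chi_\varepsilon f$, multiply by $\varepsilon^{N/q}$, and let $\varepsilon\to0$.

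Next let $\Psi=\sum_{j=1}^Ja_je^{i\xi_j\cdot z}$ with all $a_j\ge a>0$. Let $l$ be an integer with $1\le l\le J$, and let $q\ge2l$. All terms in the expansion of $\Psi^l$ have nonnegative coefficients. Keeping only the products of $l$ distinct terms, Parseval's identity gives $\mathcal M|\Psi|^{2l}\ge\binom Jl(l!)^2a^{2l}$. Hence
$$
(\mathcal M|\Psi|^q)^{1/q}\ge\frac ae\sqrt{Jl}. \tag{5.3}
$$

**Step 3: $p\ge2$.** Let $l=\lfloor p/2\rfloor$ and $\xi_j=\xi[0,2^{1-j}]$ for $1\le j\le l$. Put $f(s,z)=e^{i\xi_j\cdot z}$ for $2^{-j}<s\le2^{1-j}$, and $f=0$ for $s\le2^{-l}$. Then $|f|\le1$.

For $t<2^{-l}n^{-2}$, (5.2) shows that $-\mathcal Rf(t)=\sum_ja_j(t)e^{i\xi_j\cdot z}$ with $a_j(t)\ge n^2/14$. By (5.3) with $J=l$,
$$
8\mathcal K_p\ge(2^{-l}n^{-2})^{1/p}\,\frac{n^2\,l}{14e}\ge c\,p\,n^{2-2/p}.
$$

**Step 4: $1<p<2$.** Let $l=\lfloor p'/2\rfloor$, $J=ln^2$, and $t_j=1-(1-\frac1{2n^2})^j$. For $0\le j<J$, let $\xi_j=\xi[t_j,1]$. Put $g(t,z)=e^{i\xi_j\cdot z}$ for $t_j\le t<t_{j+1}$, and $g=0$ for $t\ge t_J$.

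We have $t_{j+1}-t_j=(1-t_j)/(2n^2)$. So for $s>t_J$, (5.2) shows that $-\mathcal R^*g(s)=\sum_ja_j(s)e^{i\xi_j\cdot z}$ with $a_j(s)\ge1/14$. Bernoulli's inequality gives $1-t_J\ge2^{-l}$. By duality and (5.3),
$$
8\mathcal K_p\ge2^{-l/p'}\,\frac{n\,l}{14e}\ge\frac{c\,n}{p-1}.
$$

**Step 5: weak type.** For $1<p\le3/2$, Marcinkiewicz interpolation gives
$$\mathcal K_p\le\frac C{p-1}\,\mathcal K_1^{2/p-1}\mathcal K_2^{2-2/p}.$$
Combine this with Step 4 and let $p\downarrow1$. Since $\mathcal K_2<\infty$, we obtain $\mathcal K_1\ge cn$. This proves Theorem 1(b). ∎

## 6. Proof of Theorem 2

In this section, constants may depend on $A,B,T,p,i,U$. Let $\gamma=2/(2i+1)<1$ and $\mathcal L=\operatorname{Tr}(BD^2)+\langle Az,D\rangle$. By Lemma 4 we may assume $S=0$, and we write $u=u_0$.

Let $|\partial_b|^\gamma$ be the multiplier $|b\cdot\xi|^\gamma$. By the Marcinkiewicz multiplier theorem, $\||D_U|^\gamma u\|_p\le C\sum_b\||\partial_b|^\gamma u\|_p$, where $b$ runs over an orthonormal basis of $U$. So it suffices to bound $|\partial_b|^\gamma u$ for a fixed $b\in V_i$.

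We use two published results.

* **Brunovský's normal form** [Br]. Under the Kalman condition there are a matrix $K$ and a decomposition $\mathbb R^N=U_0\oplus\dots\oplus U_k$, with $U_0=\operatorname{Ran}B$, such that $A_0=A-\Sigma K$ maps $U_j$ onto $U_{j+1}$ for each $j$. Here $U_j=\{0\}$ for $j>k$.
* **The dilation invariant estimate** ([HMP], in the form stated in [MMP1, §4.1]). For such $A_0$, let $\mathcal L_0=\operatorname{Tr}(BD^2)+\langle A_0z,D\rangle$, and let $(y_0,\dots,y_k)$ be coordinates adapted to the decomposition. If $g\in\mathcal D$ and $w$ is the bounded solution of $(\partial_t-\mathcal L_0)w=g$ with $w(0)=0$, then $\sum_j\||D_{y_j}|^{2/(2j+1)}w\|_p\le C\|g\|_p$.

Replacing $A$ by $A_0$ does not change the spaces $V_i$, so $V_i=U_0\oplus\dots\oplus U_i$. In the adapted coordinates, write $\xi'=(\xi_0,\dots,\xi_i)$. The symbols
$$
\frac{|b\cdot\xi'|^\gamma}{|\xi'|^\gamma}\qquad\text{and}\qquad\frac{|\xi'|^\gamma}{1+\sum_{j\le i}|\xi_j|^{2/(2j+1)}}
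$$
are Marcinkiewicz multipliers, the first after a rotation. Since also $\|w\|_p\le C\|g\|_p$, we get
$$
\||\partial_b|^\gamma w\|_p\le C\|(\partial_t-\mathcal L_0)w\|_p. \tag{6.1}
$$

The difference $\mathcal L-\mathcal L_0=\langle Kz,\Sigma D\rangle$ involves only nondegenerate derivatives, but its coefficient is unbounded. We handle this by localizing along the flow of $A$.

For $\zeta\in\mathbb R^N$, write $\phi^\zeta(t,z)=\phi(t,z+e^{-tA}\zeta)$. Direct differentiation gives $(\partial_t-\mathcal L)u^\zeta=f^\zeta$. Let $|||\cdot|||$ denote the norm of $L^p(dt\,dz\,d\zeta)$. By Fubini's theorem, for any $\psi=\psi(z)$,
$$
|||\psi\,\phi^\zeta|||\asymp\|\psi\|_{L^p(\mathbb R^N)}\|\phi\|_p. \tag{6.2}
$$

Fix a nonzero $\chi\in C_0^\infty(\mathbb R^N)$. Then
$$
(\partial_t-\mathcal L_0)(\chi u^\zeta)=\chi f^\zeta+\langle\chi Kz-2\Sigma D\chi,\ \Sigma Du^\zeta\rangle-(\mathcal L_0\chi)\,u^\zeta.
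$$
The right side is in $\mathcal D$, and its coefficients are compactly supported and independent of $\zeta$. By (6.1) and (6.2),
$$
|||\,|\partial_b|^\gamma(\chi u^\zeta)\,|||\le C\big(\|f\|_p+\|\Sigma Du\|_p+\|u\|_p\big)\le C\|f\|_p. \tag{6.3}
$$
The last step uses Theorem 1(a), the bound $\|u\|_p\le C\|f\|_p$ from (2.1), and the interpolation inequality $\|\Sigma Du\|_p\le C(\|u\|_p+\|\Sigma D^2u\,\Sigma\|_p)$.

Since $\gamma<1$, we have the absolutely convergent representation
$$|\partial_b|^\gamma\phi(z)=c_\gamma\int_{\mathbb R}\big(\phi(z)-\phi(z+rb)\big)\frac{dr}{|r|^{1+\gamma}}.$$
Therefore
$$
\chi\,|\partial_b|^\gamma u^\zeta=|\partial_b|^\gamma(\chi u^\zeta)+c_\gamma\int_{\mathbb R}\big(\chi(z+rb)-\chi(z)\big)\,u^\zeta(t,z+rb)\,\frac{dr}{|r|^{1+\gamma}}.
$$
Take $|||\cdot|||$ norms, and use (6.2), (6.3) and Minkowski's inequality. This gives
$$
\||\partial_b|^\gamma u\|_p\le C\|f\|_p+C\|u\|_p\int_{\mathbb R}\frac{\min(1,|r|)}{|r|^{1+\gamma}}\,dr\le C\|f\|_p.
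$$
Theorem 2 is proved. ∎
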